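# Global Convergence of a Single-Loop Gromov-Wasserstein Algorithm on Correlated Random Graphs with Constant Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gromov-Wasserstein (GW) solvers align noisy graphs well in practice, but their convergence theory concerns stationary points. We prove that the single-loop Bregman Alternating Projected Gradient (BAPG) method finds the global minimizer for correlated Erdős–Rényi graphs and correlated Wigner matrices at a constant noise level. With a tempered version of the entropy kernel and increasing step sizes, BAPG identifies the hidden permutation exactly after $O(\log^* n)$ iterations and then converges to it geometrically. A start built from vertex degrees suffices when the correlation $r$ exceeds a constant smaller than one. A start built from counts of bounded trees suffices whenever $r^2$ exceeds Otter's constant $0.338\ldots$. At any constant correlation, a start that beats random guessing by a large constant factor suffices. The proof rests on an entrywise estimate for the GW gradient that remains valid when the coupling depends on the graphs.

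## 1 Introduction

The GW distance compares two structures by minimizing a nonconvex quadratic function over couplings (Mémoli, 2011). Graph alignment is one of its main applications. The problem is NP-hard (Breitung et al., 2026; Soh, 2026), so it is solved in practice by local methods (Gold & Rangarajan, 1996; Peyré et al., 2016; Xu et al., 2019). Li et al. (2023) introduced BAPG, which alternates between the row and column constraints and needs no inner transport solver. They reported almost perfect alignment of synthetic graphs under heavy noise.

The available theory does not explain such results. Li et al. (2023) bound the distance from fixed points of BAPG to critical points, and prove subsequential convergence under a summability assumption. Later convergence results for projected and Bregman gradient methods also concern stationarity (Liang & Yang, 2026; Chen & So, 2026). They do not say whether the limit is the right matching.

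The standard setting for this question is a pair of random graphs whose edges have correlation $r$ under a hidden permutation. Lyzinski et al. (2016) showed that the nonconvex relaxation has the correct global minimizer in a model of this kind, but gave no way to reach it. Guarantees for tractable relaxations need the noise $\sqrt{1-r^2}$ to vanish. It must be $1/\mathrm{polylog}\,n$ for the spectral relaxation (Fan et al., 2023), about $n^{-1/2}$ for the Birkhoff relaxation (Massoulié et al., 2026), and zero for mirror descent on the simplex (Araya & Tyagi, 2023). The projected power method tolerates constant noise, but only from a start with a growing number of correct vertices (Araya et al., 2022). Without seeds, constant noise has been handled by purpose-built algorithms: partition trees (Mao, Rudelson & Tikhomirov, 2023), tree counts and tree tests above Otter's threshold (Mao, Wu, Xu & Yu, 2023; Cheng et al., 2026), and an iteration on vertex features with enumeration of seeds (Ding & Li, 2022; 2023).

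We show that BAPG itself succeeds at constant noise. Its iterates converge to the unique global minimizer of the GW problem, which is the hidden permutation. The result covers Gaussian weights and all graphs with average degree between $\exp(3(\log\log n)^2)$ and $n/2$. The iteration uses the full gradient, with no sample splitting and no correction term. To our knowledge, this is the first guarantee at constant noise, without seeds, for a first-order method on a continuous relaxation of graph matching.

The difficulty is that every iteration reuses the same two matrices. We handle this with a class of random arrays whose derivatives in the edge weights have bounded moments. The class is closed under all operations of BAPG. For a coupling in this class, the constraint on total mass forces the noise in the gradient to be polynomially smaller than the scale of the coupling's largest entries. The signal on the true pairs retains that scale, so the gap can be amplified from step to step.

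The idea of amplifying a constant signal by a nonlinear iteration is due to Ding & Li (2022). Our tree start is a bounded-size version of the score of Mao, Wu, Xu & Yu (2023). Our moment expansion is a variant of the integration by parts method for random matrices (Khorunzhy et al., 1996).

## 2 Proposed Algorithm

### 2.1 The GW Problem for Correlated Graphs

Let $A,B$ be symmetric $n\times n$ matrices with zero diagonal, and let $\Pi$ be the matrix of a hidden permutation $\sigma_*$. Put $b=\exp(-(\log\log n)^2)$.

**Assumption 2.1.** The pairs $\xi_{ij}=(A_{ij},B_{\sigma_*(i)\sigma_*(j)})$, $i<j$, are i.i.d. and centered. Each coordinate has variance at most $1/n$ and absolute value at most $b$. Their covariance is $r/n$.

Consider Erdős–Rényi graphs with edge probability $p$ and edge correlation $r$. Subtract $p$ from the off-diagonal adjacency entries and divide by $\sqrt{np(1-p)}$. The assumption then holds whenever $np(1-p)\ge b^{-2}$. It also covers Gaussian entries, since zeroing the pairs outside $[-b,b]^2$ changes $r$ by $o(1)$ and, with overwhelming probability, changes no entry.

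The GW problem with uniform marginals is
$$\min_{\pi\ge0}\ -\mathrm{Tr}(A\pi B\pi^T)\quad\text{s.t.}\quad \pi\mathbf 1=\pi^T\mathbf 1=\mathbf 1/n. \tag{1}$$
We work with the density $X=n^2\pi$. Let $\mathcal C_1$ and $\mathcal C_2$ be the sets of nonnegative matrices whose rows, respectively columns, have average one.

### 2.2 BAPG with a Tempered Entropy

Given a Legendre function $h$ with Bregman divergence $D_h$, BAPG computes
$$X^{t+1}=\arg\min_{X\in\mathcal C}\ \{-\langle G^t,X\rangle+\eta_t^{-1}D_h(X,X^t)\},\qquad G^t=AX^tB,$$
where $\mathcal C=\mathcal C_1$ for even $t$ and $\mathcal C=\mathcal C_2$ for odd $t$. This is the update of Li et al. (2023), with each half-step counted as an iteration and with penalty $\rho_t=1/\eta_t$. We fix an integer $\kappa\ge60$ and apply entrywise the kernel
$$h(x)=x\log x-(\kappa+1)x+\tfrac{\kappa^2}{\kappa+1}x^{1+1/\kappa},\qquad \psi(x):=h'(x)=\log x+\kappa(x^{1/\kappa}-1).$$
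As $\kappa\to\infty$, $\psi/2$ tends to $\log x$, which gives their entropic method KL-BAPG. Write $\varphi=\psi^{-1}$ and $Y^t=\psi(X^t)$.

> **BAPG.**
> $$V^t=Y^t+\eta_tG^t,\qquad Y^{t+1}=V^t-\tau^t,\qquad X^{t+1}=\varphi(Y^{t+1}).$$
> For even $t$, $\tau^t$ is constant on rows and makes $X^{t+1}\in\mathcal C_1$. For odd $t$, it is constant on columns and makes $X^{t+1}\in\mathcal C_2$.

We consider three starts. Each depends on a constant $K$ and costs $O(n^2)$ operations.

**(a) Degree start.** Let $a=A\mathbf 1$ and $a'=B\mathbf 1$. Put $X^0_{ij}=1+F_K(a_i-a'_j)$, where $F_K(x)=\sum_{|s|<K}(1-|s|/K)e^{\mathrm isx}\in[0,K]$ is the Fejér kernel.

**(b) Tree start.** Let $\mathcal T$ be the set of unlabeled rooted trees with $K$ edges whose root has degree one. Color the vertices of each graph arbitrarily with $4(K+1)^2$ colors, in classes whose sizes differ by at most one. For $U\in\mathcal T$ put
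$$z_U(i)=\mathrm{aut}(U)^{-1/2}\sum_f\prod_{xy\in U}A_{f(x)f(y)},$$
where $f$ maps the root to $i$ and the vertices of $U$ to vertices of distinct colors. Define $z'_U(j)$ from $B$ in the same way. These counts are computed by color coding (Alon et al., 1995). Start from $X^0=\mathbf 1\mathbf 1^T$, and in the first step only use $G^0_{ij}=\sum_Uz_U(i)z_U'(j)$ in place of the gradient $a_ia'_j$.

**(c) Warm start.** $X^0$ is any matrix, independent of $\xi$, with entries in $[1,K]$, average at most $2$, and average at least $K^{0.9}$ over the true pairs. For example, suppose both graphs carry $K-1$ equally frequent vertex labels that $\sigma_*$ preserves. Then we can take $X^0_{ij}=K$ for equal labels and $1$ otherwise.

The step sizes depend on constants $\eta_0,\gamma_0,C_0$ chosen below. Put $\Lambda=\exp((\log\log n)^{3/2})$ and $\gamma_t=C_0^t\gamma_0$. While $\eta_t<\Lambda$, set
$$\eta_{t+1}=\min\{\exp(\eta_t^{1/(2\gamma_{t+1})}),\ \Lambda^{2\kappa(\kappa+8)}\}. \tag{2}$$
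Let $T-1$ be the first index with $\eta_{T-1}\ge\Lambda$, and set $\eta_t=n$ for $t\ge T$.

## 3 Theoretical Results

In the analysis we relabel $B$ so that $\sigma_*$ is the identity, and we take $n$ large. The letter $C$ denotes constants that depend only on $\kappa$. All proofs are in the Appendix.

The iterates are smooth functions of the edge weights $\xi=(\xi_e)$. For a list $E$ of coordinates of $\xi$, with repetitions allowed, $\partial_E$ denotes the mixed partial derivative. To *pin* an edge $e$ is to fix $\xi_e$ at a point of $[-b,b]^2$, leaving the other edges random. For an integer $N\ge2$, let $[F]_N$ be the supremum of $\|F\|_{L^N}$ over all ways of pinning at most $N$ edges. This norm increases with $N$, and Hölder's inequality gives $[F_1\cdots F_p]_N\le\prod_s[F_s]_{pN}$.

**Definition 3.1 (Regular Arrays).** Let $S,D,\gamma\ge1$. An array of smooth functions is $(S,D,\gamma)$-*regular* if each entry $F$ satisfies
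$$[\partial_EF]_N\le SD^{|E|}N^{\gamma(|E|+1)}\qquad\text{for all }N\ge2,\ |E|\le N.$$
We abbreviate $(L,L,\gamma)$ to $(L,\gamma)$.

The key estimate separates the gradient into signal and noise. Let $\theta(X)=\frac1n\sum_kX_{kk}$.

**Proposition 3.2 (Gradient Estimate).** *Let $X$ be a positive matrix of smooth functions of $\xi$ with $n^{-2}\sum_{kl}X_{kl}\le2$ identically. Suppose that, for $N\ge 2$ and $|E|\le N$,*
$$[X_{kl}]_N\le SN^\gamma,\qquad|\partial_EX_{kl}|\le X_{kl}H_{E,kl},\qquad[H_{E,kl}]_N\le(DN^\gamma)^{|E|}.$$
*If $bSD^2\le1$, then for all $i,j$ and all even $q$,*
$$\big\|(AXB)_{ij}-\mathbf 1_{i=j}\,r\,\theta(X)\big\|_q\le S^{5/6}D^2q^{C\gamma}.$$

The point is the exponent $5/6<1$. In a $q$-th moment, about a third of the factors $X_{kl}$ can be chosen with disjoint indices, and the mass constraint averages them out.

### 3.1 Regularity of the Iterates

**Lemma 3.3.** *Let $F$ be $(S,D,\gamma)$-regular and $F'$ be $(S',D,\gamma)$-regular. Averages of entries of $F$ are $(S,D,\gamma)$-regular, $F+F'$ is $(S+S',D,\gamma)$-regular, and $FF'$ is $(SS',D,C\gamma)$-regular. The contractions $\sum_kA_{ik}F_k$ and $\sum_kB_{ik}F_k$ are $(SD,D,C\gamma)$-regular. Here $F$ may carry further indices, including $i$.*

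**Lemma 3.4.** *Let $V$ be $(L,\gamma)$-regular, and let $Y=V-\tau$ and $X=\varphi(Y)$ be given by a row or column step. Then $Y$ is $(L^3,C\gamma)$-regular. The matrix $X$ satisfies the derivative and moment bounds of Proposition 3.2 with $(S,D,\gamma)$ replaced by $(L^\kappa,L^3,C\gamma)$. The matrix $\Phi=\varphi'(Y)$, and the matrix $w$ obtained by dividing $\Phi$ by its row (respectively column) averages, are $(L^C,C\gamma)$-regular.*

Since $\kappa\ge60$, we have $5\kappa/6+6\le\kappa-4$. We can therefore fix $C_0=C_0(\kappa)$ so that, in the setting of Lemma 3.4, $Y$ and $AXB$ are $(L^{\kappa+6},C_0\gamma)$-regular and
$$\big\|(AXB)_{ij}-\mathbf 1_{i=j}r\theta(X)\big\|_q\le L^{\kappa-4}q^{C_0\gamma}\qquad\text{if }bL^{\kappa+6}\le1. \tag{3}$$

**Lemma 3.5.** *Run BAPG from one of the three starts, and let $t=O(\log^*n)$. Suppose that $\eta_s\le L$ and that $V^s$ is $(L,\gamma)$-regular for $s<t$, where $\log L=O(\log\Lambda)$ and $\log\gamma=O(\log^*n)$. Then $\mathrm{Var}\,\theta(X^t)\le n^{-1+o(1)}$.*

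Here $\log^*$ is the iterated logarithm.

### 3.2 Convergence Analysis of BAPG

Suppose $r\ge r_0>0$, and let $M=M(\kappa,r_0)$ be a large constant. We propagate the following condition.

**(H$_t$)** We have $\log\eta_t\ge M\gamma_t^2$, and $Y^t,G^t$ are $(\eta_t^{1/(2\kappa)},\gamma_t)$-regular. There is a number $\mu_t\ge1$ such that, for all $i\ne j$,
$$\mathbb P(|G^t_{ij}|>\mu_t)\le\eta_t^{-6\kappa},\qquad\mathbb P(G^t_{ii}<5\mu_t)\le1/8.$$

**Proposition 3.6 (Amplification).** *Run BAPG from one of the three starts and suppose (H$_0$) holds. Then $T=O(\log^*n)$, and with probability $1-n^{-1+o(1)}$,*
$$\max_{i,j}|Y^T_{ij}|\le n/2,\qquad\min_iG^T_{ii}-\max_{i\ne j}G^T_{ij}\ge4.$$

**Proposition 3.7 (Initialization).** *Let $\alpha\approx0.338$ be Otter's constant. Consider the cases*

* *(a) degree start, $r_0=3/4$ and $r\ge1-K^{-2}$;*
* *(b) tree start, $r\ge r_0$ and $r_0^2>\alpha$;*
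* *(c) warm start and $r\ge r_0$, for any fixed $r_0>0$.*

*If $K$ is a sufficiently large constant, depending only on $\kappa$ and $r_0$, then (H$_0$) holds for suitable constants $\eta_0,\gamma_0$.*

**Proposition 3.8 (Global Minimizer).** *If $r\ge r_0>0$, then $\Pi/n$ is the unique minimizer of (1) with probability $1-n^{-\omega(1)}$.*

Statements of this type go back to Lyzinski et al. (2016). We include a short proof for our model.

**Theorem 3.9 (Global Convergence of BAPG).** *Under Assumption 2.1, in each case of Proposition 3.7, we have $T=O(\log^*n)$ and the following holds with probability $1-n^{-1+o(1)}$. The coupling $\Pi/n$ is the unique global minimizer of (1), and the BAPG iterates $\pi^t=X^t/n^2$ satisfy*
$$\max_{i,j}|\pi^{T+s}_{ij}-\Pi_{ij}/n|\le e^{-ns}\qquad\text{for all }s\ge1.$$
*In particular, the row maxima of $\pi^{T+1}$ give the hidden permutation.*

**Remark 3.10.** The whole sequence converges, and its limit is exactly feasible although the penalty $\rho_t$ is small. In case (c), the normalized start places mass only $O(1/n)$ on the true pairs. In case (b), the correlation threshold equals that of Mao, Wu, Xu & Yu (2023), whose running-time exponent grows as $r^2\downarrow\alpha$. Here the $O(\log^*n)$ iterations each take two matrix products and $n$ monotone scalar equations.

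## 4 Closing Remark

We have shown that a single-loop GW solver reaches the global optimum on correlated random graphs at constant noise. The theorem is asymptotic, assumes exact arithmetic, and has large constants. Its proof uses the polynomial growth of $\varphi$, so it does not cover the untempered entropy. It also does not cover a constant step size, or the uniform start with its unmodified first gradient. We leave these cases open.

## Appendix A: Problem Properties

Since $N\ge2$, factors of the form $(CN)^{C\gamma}$ are absorbed into $N^{C\gamma}$ without comment.

An *edge variable* on $e$ is a function $\zeta$ of $\xi_e\in[-b,b]^2$ with $|\zeta|\le b$, $\mathbb E\zeta=0$ and $\mathbb E\zeta^2\le1/n$. Examples are $A_e$, $B_e$ and $(A_eB_e-r/n)/(2b)$.

**Lemma A.1 (Moment Expansion).**

*(i) Let $\zeta_1,\dots,\zeta_p$ be edge variables on $v$ distinct unpinned edges with multiplicities $d_e$. Put $x=\sum_e(d_e-2)_+$. Then, under any pinning of other edges,*
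$$|\mathbb E[\zeta_1\cdots\zeta_pF]|\le2^pn^{-v}b^x\sup_{E,z}\mathbb E|\partial_EF(\xi^z)|.$$
*Here $E$ ranges over lists of at most $p$ coordinates of these $v$ edges, and $\xi^z$ is $\xi$ with these edges pinned at $z$.*

*(ii) Let $\zeta_k$ be at most $n$ edge variables on distinct edges, let $q$ be even, and let $D'\ge1$. Suppose $[\partial_Eu_k]_{2q}\le S'D'^{|E|}$ for all lists of at most $q$ coordinates of these edges. Then $[\sum_k\zeta_ku_k]_q\le3q^2S'D'$.*

*Proof.* (i) Integrate over the $v$ edges in turn. On an edge of multiplicity $d\ge2$, the absolute value of the product of its variables has mean at most $b^{d-2}/n$. On an edge carrying a single variable $\zeta$, centering gives
$$\mathbb E_e[\zeta F(\xi_e)]=\mathbb E_e[\zeta(F(\xi_e)-F(0))]=\sum_{c=1}^2\int_0^1\mathbb E_e[\zeta\,\xi_e^c\,\partial_{e,c}F(s\xi_e)]\,ds,$$
and $\mathbb E|\zeta\xi_e^c|\le1/n$. Multiplying these bounds proves (i).

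(ii) The terms on pinned edges contribute at most $qS'$. Expand the $q$-th power of the remaining sum. There are at most $q^q$ patterns of coincidences among the indices. A pattern with $v$ distinct indices has at most $n^v$ realizations. Apply (i) to each. Leibniz's rule gives at most $q^q$ terms, and by Hölder's inequality each has absolute mean at most $(S'D')^q$. So the moment is at most $(2q^2S'D')^q$. ∎

**Proof of Lemma 3.3 — Closure Properties.** Sums and averages follow from the triangle inequality, and products from Leibniz's rule and Hölder's inequality. For a contraction and $|E|=m$, the derivative equals $\sum_kA_{ik}\partial_EF_k$ plus at most $m$ terms $\partial_{E'}F_k$ with $|E'|=m-1$. Apply Lemma A.1(ii) with $q=2N$, $S'=SD^m(4N)^{\gamma(m+1)}$ and $D'=D(4N)^\gamma$. The result is at most $SD^{m+1}N^{C\gamma(m+1)}$. ∎

**Proof of Proposition 3.2 — Gradient Estimate.** By Hölder's inequality, $X$ is $(S,D,C\gamma)$-regular. Let $I=[n]\setminus\{i,j\}$ and
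$$W=\sum_{k,l\in I,\ k\ne l}A_{ik}X_{kl}B_{lj}.$$

*Terms outside $W$.* For $i\ne j$ these are
$$A_{ij}\sum_lX_{jl}B_{lj}+B_{ij}\sum_{k\in I}A_{ik}X_{ki}+\sum_{k\in I}A_{ik}(B_{kj}X_{kk}).$$
In the last sum, $B_{kj}$ is bounded by $b$ and does not depend on the edges at $i$. For $i=j$, with $\zeta_k=(A_{ik}B_{ik}-r/n)/(2b)$, the terms are
$$r\theta(X)-\tfrac rnX_{ii}+2b\sum_{k\ne i}\zeta_kX_{kk}.$$
By Lemma A.1(ii), every term other than $r\theta(X)$ has $L^q$ norm at most $bSDq^{C\gamma}\le q^{C\gamma}$.

*Patterns.* Expand $W^q$ over tuples $(k_s,l_s)_{s\le q}$. Partition the $2q$ slots according to which of the edges $\{i,k_s\}$ and $\{j,l_s\}$ coincide. There are at most $(2q)^{2q}$ such patterns.

Fix a pattern with $v$ blocks, and let $x$ be as in Lemma A.1. View the pattern as a multigraph on its blocks, in which factor $s$ joins the blocks of its two slots. There are no loops, because $k_s\ne l_s$ and both lie in $I$. At most $3x$ factors touch a block of degree at least three. The other factors form a multigraph of maximum degree two. Hence there is a set $\mathcal M$ of factors, no two sharing a block, with $|\mathcal M|\ge q/3-x$.

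*One tuple.* Write $X_s=X_{k_sl_s}$. By Lemma A.1(i) and Leibniz's rule, the tuple contributes at most
$$(2q)^{2q}n^{-v}b^x\sup\ \mathbb E\prod_sX_s(\xi^z)H_{E_s,k_sl_s}(\xi^z),$$
where the supremum is over $z$ and over lists with $\sum_s|E_s|\le2q$.

Let $\Delta_s=|X_s(\xi^z)-X_s(\xi)|$. Condition on the original values of the $v$ edges and integrate the derivative along the segment from $\xi$ to $\xi^z$. Every point of this segment is a pinned configuration, so
$$\|\Delta_s\|_{6q}\le8qb\,SD(6q)^{C\gamma}\le q^{C\gamma}.$$
For $s\in\mathcal M$ use
$$X_s(\xi^z)\le(1+X_s(\xi))^{1/2}(1+\Delta_s)^{1/2}X_s(\xi^z)^{1/2}.$$
Apply the Cauchy–Schwarz inequality, and then Hölder's inequality to the remaining at most $3q$ factors. The supremum is at most
$$\Big(\mathbb E\prod_{s\in\mathcal M}(1+X_s(\xi))\Big)^{1/2}S^{q-|\mathcal M|/2}D^{2q}q^{C\gamma q}.$$

*Summation.* A tuple is determined by assigning a vertex to each block. The factors in $\mathcal M$ use disjoint blocks, so the mass constraint gives, for every $\xi$,
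$$n^{-v}\sum_{\text{assignments}}\ \prod_{s\in\mathcal M}(1+X_s(\xi))\le3^{|\mathcal M|}.$$
Also $b^xS^{q-|\mathcal M|/2}\le(bS^{1/2})^xS^{5q/6}\le S^{5q/6}$. Use Cauchy–Schwarz in the sum over assignments, and then sum over patterns. This gives $\mathbb EW^q\le(S^{5/6}D^2q^{C\gamma})^q$. ∎

**Proof of Proposition 3.8 — Global Minimizer.** By Birkhoff's theorem, $n^2\mathrm{Tr}(A\pi B\pi^T)$ is an average of $Q(\sigma,\sigma')=\sum_{i,k}A_{ik}B_{\sigma(i)\sigma'(k)}$ over two independent permutations, each with mean matrix $n\pi$. It suffices to show that $(\mathrm{id},\mathrm{id})$ is the unique maximizer of $Q$.

Let $s\ge1$ be the number of points moved by $\sigma$ plus the number moved by $\sigma'$. Then $Q(\mathrm{id},\mathrm{id})-Q(\sigma,\sigma')$ is the sum of $A_{ik}(B_{ik}-B_{\sigma(i)\sigma'(k)})$ over the pairs $i\ne k$ with $\sigma(i)\ne i$ or $\sigma'(k)\ne k$. There are between $s(n-1)/2$ and $sn$ such pairs. Each summand has mean $r/n$, except for at most $s$ summands with $\sigma(i)=k$ and $\sigma'(k)=i$, which have mean zero. So the total mean is at least $r_0s/3$.

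Each summand is bounded by $2b^2$, has variance at most $4b^2/n$, and shares an edge with at most six others. Split the summands into seven independent families and apply Bernstein's inequality to each. The sum is nonpositive with probability at most $7e^{-cs/b^2}$, where $c=c(r_0)>0$. There are at most $(2n^2)^s$ pairs $(\sigma,\sigma')$ for each $s$, and $b^{-2}/\log n\to\infty$. A union bound finishes the proof. ∎

## Appendix B: Convergence Analysis of BAPG

We first record properties of $\varphi$. We have $\varphi(0)=1$ and $\varphi'=\varphi/(1+\varphi^{1/\kappa})$, so $\varphi$ is increasing and convex. From $\log x\le\kappa(x^{1/\kappa}-1)$ we get
$$\varphi(y)\le e^{y/2}\quad(y\le0),\qquad\Big(\frac y{2\kappa}\Big)^\kappa\le\varphi(y)\le(1+y)^\kappa\quad(y\ge0). \tag{4}$$
Put $z=1/(1+\varphi^{1/\kappa})\in(0,1)$. Then $\varphi^{(p)}=\varphi\,Q_p(z)$, where $Q_1=z$ and $Q_{p+1}=zQ_p-\kappa^{-1}z^2(1-z)Q_p'$. By induction, $Q_p$ is divisible by $z$, has degree at most $2p-1$, and has coefficients of total absolute value at most $(4p)^p$. Hence
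$$|\varphi^{(p)}|\le(4p)^p\varphi'\le(4p)^p\varphi\qquad(p\ge1). \tag{5}$$

**Proof of Lemma 3.4 — Regularity of the Projection.** Consider one row, and write $\operatorname{av}$ for the average over its index $l$. The number $\tau$ solves $\operatorname{av}\varphi(V_l-\tau)=1$, and it is smooth by the implicit function theorem.

*Sizes.* Jensen's inequality gives $\tau\ge\operatorname{av}V$. Thus $X_l\le(1+|V_l|+|\operatorname{av}V|)^\kappa$, and $[X_l]_N\le L^\kappa N^{C\gamma}$. Let $Z=\operatorname{av}(1+|V_l|)^{2\kappa}$ and $s=4Z^{1/\kappa}$. Splitting at $V_l=s/2$ and using (4) gives
$$\operatorname{av}\varphi(V_l-s)\le e^{-s/4}+Z(2/s)^\kappa\le1.$$
So $\tau\le s$, and $[Y_l]_N\le L^2N^{C\gamma}$.

*Weights.* Put $\Omega=3\operatorname{av}X^2$. By Cauchy–Schwarz,
$$1=(\operatorname{av}X)^2\le\operatorname{av}\Phi\cdot\operatorname{av}(X+X^{1+1/\kappa})\le\Omega\operatorname{av}\Phi.$$
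Thus $w_l\le\Omega X_l$ and $\operatorname{av}w^2\le\Omega^3$. For $J_l\ge0$ write $\langle J\rangle=\operatorname{av}(wJ)$, which is an average with probability weights. Then
$$\langle J\rangle\le\langle J^{3\kappa}\rangle^{1/(3\kappa)}\le\Omega^{1/(2\kappa)}(\operatorname{av}J^{6\kappa})^{1/(6\kappa)},$$
and consequently
$$[\langle J\rangle]_N\le LN^{C\gamma}\max_l[J_l]_{12\kappa N}. \tag{6}$$

*Derivatives.* Differentiate the constraint by Faà di Bruno's formula and use (5). For a nonempty list $F$,
$$|\partial_F\tau|\le\langle|\partial_FV|\rangle+\sum_{P:\,|P|\ge2}(4|P|)^{|P|}\Big\langle\prod_{F'\in P}|\partial_{F'}Y|\Big\rangle,$$
where $P$ ranges over partitions of $F$. Fix $E$ with $1\le m=|E|\le N$. Put $\Theta=\max_F\langle|\partial_FV|^{m/|F|}\rangle^{1/m}$, over nonempty sublists $F$ of $E$. Induction on $s=|F|$ and Hölder's inequality for $\langle\cdot\rangle$ give
$$|\partial_F\tau|\le(c_s-1)\Theta^s,\qquad\langle|\partial_FY|^{m/s}\rangle^{s/m}\le c_s\Theta^s,$$
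where
$$c_s=2+\sum_{P:\,|P|\ge2}(4|P|)^{|P|}\prod_{F'\in P}c_{|F'|}.$$

Unfolding this recursion writes $c_m$ as a sum over trees of successive partitions of an $m$-set. Each tree has at most $2m$ nodes, so there are at most $(Cm)^{Cm}$ trees. Each has weight at most $2^m(4m)^{2m}$. Therefore $c_m\le(Cm)^{Cm}$.

By (6) and the regularity of $V$, we have $[\Theta^m]_N\le L^{2m+1}N^{C\gamma m}$. Hence $[\partial_EY_l]_N\le(L^3N^{C\gamma})^m$, which proves the claim for $Y$.

By (5), $|\partial_EX_l|\le X_lH_{E,l}$, where $H_{\emptyset,l}=1$ and
$$H_{E,l}=\sum_P(4|P|)^{|P|}\prod_{F\in P}|\partial_FY_l|,\qquad[H_{E,l}]_N\le(L^3N^{C\gamma})^m.$$
The same computation applies to $\Phi$. Finally, Faà di Bruno's formula for $x\mapsto1/x$, with $1/\operatorname{av}\Phi\le\Omega$, shows that $1/\operatorname{av}\Phi$ is $(L^C,C\gamma)$-regular. Hence so is $w$. ∎

**Proof of Lemma 3.5 — Concentration of the Signal.** Replace $(L,\gamma)$ by $(L^C,C\gamma)$, with $L\ge2$, so that $X^s,\Phi^s,w^s$ are $(L,\gamma)$-regular for $1\le s\le t$. The arrays in the starts are regular with constant parameters, as shown directly in the proof of Proposition 3.7.

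Say that a matrix $R$ has *order* $a$ if the following holds for all $L'\ge L$ and $\gamma'\ge\gamma$. Whenever $Z$ is an $(L',\gamma')$-regular array, possibly with further indices, the arrays $\sum_lR_{kl}Z_{kl}$ and $\sum_kR_{kl}Z_{kl}$ are $(L'^a,a\gamma')$-regular. The identity has order one. By Lemma 3.3, each of the following operations multiplies the order by at most $C$.

1. Sums, and entrywise products with $(L,\gamma)$-regular matrices.
2. Left or right multiplication by $A$ or $B$. For example,
$$\sum_l(AR)_{kl}Z_{kl}=\sum_uA_{ku}\sum_lR_{ul}Z_{kl},\qquad\sum_k(AR)_{kl}Z_{kl}=\sum_uR_{ul}\sum_kA_{uk}Z_{kl}.$$
3. The map $R\mapsto(w_{kl}\,n^{-1}\sum_{l'}R_{kl'})_{kl}$ and its column version. The result is $1/n$ times a regular matrix.

Let $\partial$ be the derivative in one coordinate of $\xi$. For a row step,
$$\partial Y^{s+1}_{kl}=\partial V^s_{kl}-\frac1n\sum_{l'}w^{s+1}_{kl'}\partial V^s_{kl'},$$
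and for $s\ge1$,
$$\partial V^s=\partial Y^s+\eta_s\big(A(\Phi^s\odot\partial Y^s)B+(\partial A)X^sB+AX^s(\partial B)\big).$$
Substitute these identities repeatedly into $n\,\partial\theta(X^t)=\langle\Phi^t\odot\mathrm{Id},\partial Y^t\rangle$, moving the linear maps to the left side of the inner product. We obtain $O(t)$ terms $\langle R,Z\rangle$ in which $R$ has order at most $C^t$. The matrix $Z$ is one of $(\partial A)X^sB$, $AX^s(\partial B)$, $\partial X^0$, $\partial Y^0$, or $\partial G^0$ for the tree start.

In the first four cases $Z$ is regular and supported on two rows or two columns, so $\langle R,Z\rangle$ is regular. In the last case, for a coordinate $A_e$, the term is
$$\sum_U\sum_k\partial z_U(k)\Big(\sum_lR_{kl}z'_U(l)\Big).$$
This is a bounded sum of tree counts with one edge fixed at $e$ and a regular weight at the root. Summing out leaves toward the fixed edge takes at most $K$ contractions, so this term is regular too. Coordinates $B_e$ are symmetric.

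It follows that $[n\,\partial\theta(X^t)]_2\le(2^\gamma L)^{O(C^t)}=n^{o(1)}$. Resample one edge and integrate the derivative between its two values. The Efron–Stein inequality then gives
$$\mathrm{Var}\,\theta(X^t)\le Cn\max_\partial[\partial\theta(X^t)]_2^2\le n^{-1+o(1)}.\qquad∎$$

**Proof of Proposition 3.6 — Amplification.**

*Step sizes.* Put $y_t=\log\eta_t/(2\gamma_{t+1})$, and suppose $\log\eta_t\ge M\gamma_t^2$. Then $y_t\ge M\gamma_t/(2C_0)\ge\gamma_t$. Hence $\log\eta_t\le2C_0y_t^2$ and $M\gamma_{t+1}^2\le4C_0^4y_t^2$. If the first term attains the minimum in (2), then $\log\eta_{t+1}=e^{y_t}$. For large $M$ this gives $y_{t+1}\ge e^{y_t/2}$ and
$$\eta_{t+1}\ge\eta_t^{2\kappa(\kappa+8)},\qquad\log\eta_{t+1}\ge M\gamma_{t+1}^2. \tag{7}$$
Therefore $T=O(\log^*n)$ and $\gamma_T=e^{O(\log^*n)}$. If the second term attains the minimum, then (7) still holds, because $\eta_t<\Lambda$ and $\gamma_T^2=o(\log\Lambda)$.

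*Signal.* Assume (H$_s$) for all $s\le t$, where $t<T$. Write $\eta,\mu,V$ for $\eta_t,\mu_t,V^t$. By symmetry, consider a row step. The matrix $V$ is $(L,\gamma_t)$-regular with $L=\eta^{1+1/\kappa}$. For large $M$,
$$\|Y^t_{ij}\|_{12\kappa}\le\eta^{1/2},\qquad\|1+|V_{ij}|\|_{2\kappa}\le\eta^2.$$
So $\mathbb P(|Y^t_{ij}|>\eta)\le\eta^{-6\kappa}$, and $\mathbb P(V_{ij}>2\eta\mu)\le2\eta^{-6\kappa}$ for $i\ne j$. By (4) and Cauchy–Schwarz,
$$\mathbb E\,\frac1n\sum_j\varphi(V_{ij}-3\eta\mu)\le e^{-\eta/2}+2\eta^{-\kappa}+\eta^{2\kappa}/n\le1/8.$$
Markov's inequality gives $\mathbb P(\tau_i^t>3\eta\mu)\le1/8$. Also $V_{ii}\ge4\eta\mu$ except with probability $1/8+\eta^{-6\kappa}$. Thus $Y^{t+1}_{ii}\ge\eta$ with probability at least $1/2$, and (4) gives
$$\mathbb E\,\theta(X^{t+1})\ge\tfrac12\big(\eta/(2\kappa)\big)^\kappa.$$
Put $\mu_{t+1}=\eta^{\kappa-2}$. By Lemma 3.5 and Chebyshev's inequality, for large $M$,
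$$\mathbb P\big(r\,\theta(X^{t+1})<6\mu_{t+1}\big)\le n^{-1+o(1)}. \tag{8}$$

*Noise.* We have $L^{\kappa+6}\le\eta^{\kappa+8}\le\Lambda^C\le1/b$ and $L^{\kappa-4}\le\eta^{\kappa-3}$. So $Y^{t+1}$ and $G^{t+1}$ are $(\eta^{\kappa+8},\gamma_{t+1})$-regular, and (3) applies. Let $q$ be the largest even integer not exceeding $e^{y_t}$. Then $q^{\gamma_{t+1}}\le\eta^{1/2}$, and
$$\mathbb P\big(|G^{t+1}_{ij}-\mathbf 1_{i=j}r\theta(X^{t+1})|>\mu_{t+1}\big)\le\eta^{-q/2}\le\exp(-6\kappa e^{y_t}). \tag{9}$$
If $t+1<T$, then (2), (7), (8) and (9) give (H$_{t+1}$).

*Last step.* For $t=T-1$ we have $e^{y_t}\ge\Lambda^{1/(2\gamma_T)}\ge\log n$. So (9) permits a union bound over all $i,j$. Together with (8), it gives $G^T_{ii}\ge5\mu_T$ and $|G^T_{ij}|\le\mu_T$ for all $i\ne j$. Finally $\|Y^T_{ij}\|_8=n^{o(1)}$, so Markov's inequality and a union bound give $\max|Y^T_{ij}|\le n/2$. ∎

**Proof of Proposition 3.7 — Initialization.** In (a) and (b) we keep $K$ fixed and let $n\to\infty$, along any sequence of pairs $(i,j)$. We pass to a subsequence on which all variances and covariances converge and on which either $i=j$ always or $i\ne j$ always. It suffices to prove the probability bounds of (H$_0$), with strict inequalities, for the limit laws.

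*(a) Degree start.* We have $|F_K^{(p)}|\le K^{p+1}$, and $|\psi^{(p)}(x)|\le2p!$ for $x\ge1$ and $p\ge1$. The function $a_i-a_j'$ is linear in $\xi$ with coefficients in $\{0,\pm1\}$. By Faà di Bruno's formula and Lemma 3.3, $X^0,Y^0,G^0$ are $(K^4,C)$-regular. Take $\gamma_0=C$, $\eta_0=K^{8\kappa}$ and $\mu_0=K^{3/4}$.

With $f_0=2$ and $f_s=1-|s|/K$ for $s\ne0$,
$$G^0_{ij}=\sum_{|s|<K}f_su_s\overline{u'_s},\qquad u_s=\sum_kA_{ik}e^{\mathrm isa_k},\qquad u'_s=\sum_kB_{jk}e^{\mathrm isa'_k}.$$
Let $v,v'\in[1/2,1]$ be the limits of $n\mathbb EA_e^2$ and $n\mathbb EB_e^2$, and put
$$\chi(s,s')=\exp\big(-(vs^2-2rss'+v's'^2)/2\big).$$
Let $\bar a_k,\bar a'_k$ be the weighted degrees within $I=[n]\setminus\{i,j\}$. The average of $e^{\mathrm i(s\bar a_k-s'\bar a'_k)}$ over $k\in I$ tends to $\chi(s,s')$ in probability. Indeed, the mean converges by the central limit theorem, and two terms become independent after their common edge is deleted, which changes each by $O(Kb)$.

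Condition on the edges within $I$. Up to an error $b$, the vector $(u_s,u_s')_s$ is a sum over $k\in I$ of independent vectors with entries bounded by $b$. Expand $e^{\mathrm is(a_k-\bar a_k)}$ and $e^{\mathrm is(a'_k-\bar a'_k)}$ to first order. The errors in the first two moments are $O(K^2b/n)$ per summand. By Lindeberg's theorem the limit is Gaussian, with
$$\mathbb Eu_s=\mathrm isv\,e^{-vs^2/2},\qquad\mathrm{Cov}(u_s,u_{s'})=v\,e^{-v(s-s')^2/2},\qquad\mathrm{Cov}(u_s,u'_{s'})=\mathbf 1_{i=j}r\chi(s,s'),$$
and the analogous formulas for $u'$. Since $u_{-s}=\overline{u_s}$ and $u'_{-s}=\overline{u'_s}$, these determine the law.

The mean vector and the covariance operator have norms bounded independently of $K$. The limit $\widehat G$ of $G^0_{ij}$ is therefore a quadratic polynomial in Gaussian variables, with variance $O(K)$ and mean
$$O(1)+\mathbf 1_{i=j}\,r\sum_sf_s\chi(s,s).$$
Since $r\ge1-K^{-2}$, we have $\chi(s,s)\ge1/e$. So the mean is at least $K/4-O(1)$ when $i=j$. Gaussian hypercontractivity gives
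$$\mathbb P(|\widehat G-\mathbb E\widehat G|\ge\mu_0/2)\le Ce^{-cK^{1/4}}$$
with an absolute $c>0$. This proves (H$_0$) for large $K$.

*(b) Tree start.* The set $\mathcal T$ is in bijection with the rooted trees on $K$ vertices. Hence $|\mathcal T|\le4^K$ and $|\mathcal T|=(\alpha+o(1))^{-K}$ as $K\to\infty$ (Otter, 1948).

To form $z_U(i)$, start from the indicator that the colors are distinct and sum out one leaf at a time. Let $g_p(N)$ be the largest value of $[\partial_E\,\cdot\,]_N$ after $p$ summations, over all entries and all $E$. These arrays are polynomials of degree at most $K$. So $g_0\le1$, and Lemma A.1(ii) gives
$$g_{p+1}(N)\le(12N^2+K)\,g_p(4N).$$
Thus $g_K(N)\le N^{CK^2}$, and $G^0$ is $(1,CK^2)$-regular. Take $\gamma_0=CK^2$, $\eta_0=\exp(K^5)$ and $\mu_0=r_0^K|\mathcal T|/12$.

Expand a fixed joint moment of the variables $z_U(i),z'_U(j)$ over embedded trees. A term vanishes unless every edge in the union of the trees is used at least twice. Consider a shape of the union with $e$ edges and $v$ vertices outside $\{i,j\}$. It contributes $O(n^{v-e}b^x)$, with $x$ as in Lemma A.1. Every component contains $i$ or $j$, so $v\le e$. In the limit, only forests survive in which each component contains exactly one of these roots and each edge is used exactly twice.

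Each tree uses exactly one edge at its root. Thus each branch at a root is covered by exactly two trees, and both equal that branch. Requiring different branches to be disjoint removes only an $O(1/n)$ fraction of the choices. The limiting moments therefore satisfy Wick's formula.

It follows that the pairs $(z_U(i),z'_U(j))$, $U\in\mathcal T$, converge to independent centered Gaussian pairs with variances at most one. Their covariance is zero if $i\ne j$. If $i=j$, it is at least $r_0^K/2$, because at least half of the embeddings have distinct colors in both graphs.

The limit $\widehat G$ of $G^0_{ij}$ thus has mean zero for $i\ne j$ and mean at least $6\mu_0$ for $i=j$. Bernstein's inequality for subexponential variables gives
$$\mathbb P(|\widehat G-\mathbb E\widehat G|\ge\mu_0)\le2\exp(-c\,r_0^{2K}|\mathcal T|).$$
Since $r_0^2>\alpha$, the quantity $r_0^{2K}|\mathcal T|$ grows exponentially in $K$. This proves (H$_0$) for large $K$.

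*(c) Warm start.* Condition on $X^0$. The matrices $Y^0$ and $G^0$ are $(K,C)$-regular. Proposition 3.2 applies with $S=K$ and $D=\gamma=1$. Take $\gamma_0=C$, $\eta_0=K^{2\kappa}$, $\mu_0=K^{7/8}$ and $q=600\kappa^2$. For large $K$, we have $r\theta(X^0)\ge6\mu_0$ and
$$\mathbb P\big(|G^0_{ij}-\mathbf 1_{i=j}r\theta(X^0)|>\mu_0\big)\le(q^CK^{-1/24})^q\le\eta_0^{-6\kappa}.\qquad∎$$

**Proof of Theorem 3.9 — Global Convergence of BAPG.** Each entry of $AB$ is a sum of independent terms bounded by $b^2$, with total variance at most $b^2$. By Bernstein's inequality, with probability $1-n^{-\omega(1)}$,
$$|(AB)_{ij}-r\mathbf 1_{i=j}|\le r_0/4\qquad\text{for all }i,j.$$
Work on this event and on the events of Propositions 3.6 and 3.8. Proposition 3.6 applies by Proposition 3.7. We show by induction that
$$Y^{T+s}_{ij}\le-2ns\qquad(i\ne j,\ s\ge1). \tag{10}$$

After any projection, every entry of $X$ is at most $n$. So every entry of $Y$ is at most $\psi(n)\le n$. A row step preserves the differences $V_{ii}-V_{ij}$, and a column step preserves $V_{jj}-V_{ij}$. At $t=T$ both differences are at least $4n-n=3n$. This proves (10) for $s=1$.

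Assume (10) for some $s$. By (4), the off-diagonal entries of $X^{T+s}$ are at most $e^{-ns}$. The row or column constraint then puts the diagonal entries in $[n-ne^{-ns},n]$. Hence $Y^{T+s}_{ii}\ge0$, and $G^{T+s}=nAB+o(1)$ entrywise. Every diagonal entry of $G^{T+s}$ thus exceeds every off-diagonal entry by at least $r_0n/3$. Therefore
$$Y^{T+s+1}_{ij}\le n-2ns-r_0n^2/3\le-2n(s+1).$$
This proves (10). It also shows that $X^{T+s}$ is within $ne^{-ns}$ of $n\,\mathrm{Id}$ entrywise, and dividing by $n^2$ gives the theorem. ∎
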